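# A Rigorous Mixed Phase in a Site-Random 3D Heisenberg Magnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the alloy $A_pB_{1-p}$ with $J_{AA}=J_{AB}=-J_{BB}$ suggest a mixed phase with both ferromagnetic (FM) and antiferromagnetic (AFM) order. We prove that this phase exists when each site of the cubic lattice carries a large but fixed number $n$ of atoms. The spins are isotropic, the interaction has finite range, and the disorder is quenched and independent. We determine the mixed region exactly as $n\to\infty$. It ends at the tetracritical point $p=1/2$, $T=\sqrt2J$. The proof is a block-spin renormalization that tolerates frustration and rare strong defects.

## 1 Introduction

FM and AFM order coexist in random alloys such as Ru$_2$Mn$_{1-x}$Fe$_x$Sn [1]. The simplest description is the site-random Heisenberg model, simulated in [2–4] and related to the multicritical theory of [5]. Banerjee [6] simulated it on lattices up to $9^3$ and inferred a mixed phase and tetracritical behaviour from the reduced saturation magnetization.

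To my knowledge, coexistence has not been proved in any isotropic finite-range version of this model. Disorder destroys the reflection positivity needed for infrared bounds [7], and Balaban's expansion [8] treats the pure ferromagnet. Results with disorder use the Nishimori line [9], unfrustrated XY spins [10] or anisotropy [11]. In the alloy the order is non-collinear, and frustrated defects distort it over long distances [12].

Our proof borrows block spins from [8, 13], polymer extraction and large-field weights from [14], and the scale-by-scale treatment of rare disorder from [15]. The main addition is that all polymer weights are kept nonnegative. An isolated rotation-invariant defect can then be removed even when its weight is very large.

We first solve the mean-field problem. Put $q=1-p$, $\gamma=6J/T$, $t=\sqrt2-1$, $\mathcal L(x)=\coth x-1/x$ and
$$\mathcal I(x)=\sup_{h\in\mathbb R^3}\Big[h\cdot x-\log\frac{\sinh|h|}{|h|}\Big].$$
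For the moments $m=(m_A,m_B)$ and $m'$ of the two sublattices, the free energy is
$$\mathcal F(m,m')=s(m)+s(m')-\gamma[m,m'],\qquad s(m)=p\,\mathcal I(m_A/p)+q\,\mathcal I(m_B/q),$$
$$[m,m']=m_A\cdot m_A'+m_A\cdot m_B'+m_B\cdot m_A'-m_B\cdot m_B'.$$
Let $r_A,r_B$ be the largest solutions of $r_A=p\mathcal L(\sqrt2\gamma r_A)$ and $r_B=q\mathcal L(\sqrt2\gamma r_B)$. Define
$$\mathcal M=\{(p,T):\ t\,r_B<r_A<r_B/t\}.$$

**Lemma 1.** In $\mathcal M$, the minimizers of $\mathcal F$ are the pairs $(m^+,m^-)$ with $m^\pm=(\mathbf c\mp t\mathbf d,\ t\mathbf c\pm\mathbf d)$, where
$$\mathbf c\perp\mathbf d,\qquad |\mathbf c|^2+t^2|\mathbf d|^2=r_A^2,\qquad t^2|\mathbf c|^2+|\mathbf d|^2=r_B^2.\tag{1}$$
They form one free $SO(3)$ orbit, and the Hessian is positive transversally to it. Outside $\mathcal M$, either all minimizers have $m=m'$ or all have $m=-m'$.

*Proof.* The function $\mathcal L(x)/x=\sum_{k\ge1}2/(x^2+\pi^2k^2)$ has negative derivative for $x>0$. So $\mathcal I$ is strictly convex in $|x|^2$, and $\mathcal F$ is convex in the $4\times4$ Gram matrix $\mathsf G\succeq0$ of its four vectors $x_i$. All minimizers have the same diagonal, which is symmetric under $m\leftrightarrow m'$.

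Put $\nu_A=\mathcal L^{-1}(|m_A|/p)/|m_A|$, and define $\nu_B$ likewise. On symmetric and antisymmetric combinations, $S=2\nabla_{\mathsf G}\mathcal F$ has the blocks
$$S_\pm=\begin{pmatrix}\nu_A\mp\gamma&\mp\gamma\\ \mp\gamma&\nu_B\pm\gamma\end{pmatrix}.$$
The minimizers are characterized by $S\succeq0$ and $S\mathsf G=0$. They have rank at most two, so they are realized in $\mathbb R^3$.

If one block is invertible, then $m=\pm m'$. Both are singular exactly when $\nu_A=\nu_B=\sqrt2\gamma$, and their kernels are then spanned by $(1,t)$ and $(-t,1)$. This gives (1), which has a solution with $\mathbf c,\mathbf d\ne0$ exactly in $\mathcal M$.

Finally, $\mathcal F-\min\mathcal F$ is $\frac12\sum S_{ij}x_i\cdot x_j$ plus nondegenerate convex remainders in the $|x_i|^2$. A null direction of the Hessian is therefore a variation of $\mathbf c,\mathbf d$ that preserves $|\mathbf c|^2$, $|\mathbf d|^2$ and $\mathbf c\cdot\mathbf d$. Such a variation is a rotation. ∎

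At $\mathsf G=0$, the condition $S\succeq0$ gives the paramagnetic region $T\ge J(|p-q|+\sqrt{1+4pq})$. Expanding $\mathcal L$ shows that near $(1/2,\sqrt2J)$ the boundary of $\mathcal M$ is
$$T\simeq\sqrt2J\big(1-2\sqrt2\,|p-\tfrac12|\big).$$
Four phases therefore meet at this point. As $T\to0$, the mixed interval becomes $1-1/\sqrt2<p<1/\sqrt2$.

Section 2 defines the model and states the theorem. Section 3 proves it, and Section 4 discusses its scope.

## 2 Model Hamiltonian

Each site of the torus $(\mathbb Z/N)^3$ carries $n$ atoms with unit spins $\vec S_{x,i}\in\mathbb R^3$. Independently, each atom is of type A ($\epsilon=1$) with probability $p\in(0,1)$, and otherwise of type B ($\epsilon=-1$). The Hamiltonian is
$$H=-\frac J{2n}\sum_{\langle x,y\rangle}\sum_{i,j=1}^n\big[1+\epsilon_{x,i}+\epsilon_{y,j}-\epsilon_{x,i}\epsilon_{y,j}\big]\,\vec S_{x,i}\cdot\vec S_{y,j},\qquad J>0.$$
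The case $n=1$ is the model of [2, 6]. For every $n$, a bond is antiferromagnetic with probability $q^2$.

Let $m_x=(m_{A,x},m_{B,x})$ be the total A and B spins at $x$, divided by $n$. Then $-H/T=\frac{n\gamma}6\sum_{\langle x,y\rangle}[m_x,m_y]$. Write $\mathbf M$ and $\mathbf M_s$ for the uniform and staggered magnetizations per atom. Thermal averages are $\langle\cdot\rangle$ and disorder averages are $\mathbb E$. Throughout, $N$ is a power of two.

**Theorem 1.**

(a) If $(p,T)\in\mathcal M$ and $n\ge n_0(p,T)$, then for every $N\ge n$,
$$\mathbb E\Big\langle\min_{O\in SO(3)}N^{-3}\sum_x|m_x-Om^{\pm}|^2\Big\rangle\le n^{-1/2},$$
where $\pm$ is the sublattice of $x$. In particular, with mean errors $O(n^{-1/4})$ uniformly in $N$,
$$|\mathbf M|^2=\frac{t^{-2}r_A^2-r_B^2}{2\sqrt2}>0,\qquad|\mathbf M_s|^2=\frac{r_B^2-t^2r_A^2}{2\sqrt2}>0,\qquad\mathbf M\cdot\mathbf M_s=0.$$

(b) If $(p,T)\notin\mathcal M$, then $\lim_{n\to\infty}\limsup_{N\to\infty}\mathbb E\langle\min(|\mathbf M|,|\mathbf M_s|)\rangle=0$.

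## 3 Renormalization Methodology and Results

### 3.1 Admissible ensembles

Fix a small absolute constant $\alpha>0$, then a large $\kappa$, then a larger $\kappa_1$. For large $\beta$ put
$$\ell=\log\beta,\quad\lambda=e^{\sqrt\ell},\quad b=\lambda^{10},\quad\tau=\beta^{-1/100},\quad\varepsilon=\beta^{-10\alpha}.$$
Let $L\ge\beta^\alpha$ and $R\ge\ell^{\kappa_1}$ be the smallest such powers of two. Primed parameters belong to $\beta'=L\beta$.

The numbers $\lambda,b,R$ are $\beta^{o(1)}$, while $\lambda'/\lambda$ exceeds every power of $\ell$. The exponents in $L^C$ and $\tau^c$ never depend on $\alpha$. Thus $L^C$ is as small a power of $\beta$ as we need.

Divide a torus $\Lambda$ into *cells*, which are cubes of side $R$. Cells *touch* if they share at least a corner. A *polymer* $X$ is a connected set of $|X|$ cells, and $X^+$ is $X$ together with the cells touching it. An edge between two cells meets both, and has weight $1/2$ in sums over either one. The *symmetries* are generated by translations by $R$ and by the three half-turns of the type $x\mapsto(-1-x_1,-1-x_2,x_3)$.

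The fields are rotations $g_x\in SO(3)$ and, at the first scale only, vectors $\xi_x\in\mathbb R^3$ with $|\xi_x|\le\beta$. Set
$$\theta_{xy}=(\sqrt\beta\log g_x^{-1}g_y,\ \xi_x,\ \xi_y),\qquad\psi=B\theta,$$
where $B$ is a linear operator. A cell is *rough* if $|\psi_e|>2b$ on an edge meeting it. We consider densities proportional to
$$\rho=e^{-\frac12\|\psi\|^2+\langle a,\psi\rangle}\sum_{\mathcal X}\prod_{X\in\mathcal X}K(X),\tag{2}$$
where $\mathcal X$ runs over families of non-touching polymers that cover all rough cells. Define
$$W_X=\tfrac12\sum_{e\text{ meets }X}(|\psi_e|-b)_+^2,\qquad\|K(X)\|=\sup K(X)e^{-(1-1/\lambda)W_X}.$$
Call $X$ *small* if $|X|\le\lambda^3$, and put
$$y_\Delta=\min\Big(1,\sum_{\text{small }X\ni\Delta}\|K(X)\|\Big).$$

The ensemble is *admissible at $\beta$* if there are random variables $h_\Delta\ge0$ such that the following hold.

- **(A1)** $B$ is deterministic and symmetric, has range at most $R/10$, and satisfies $\ell^{-\kappa}\le B\le\ell^\kappa$. Also $|a_e|\le\lambda$. Each $K(X)$ is nonnegative, is invariant under $g\mapsto Og$, and depends on the fields within distance $R$ of $X$. The quantities $a,h,K$ depend only on the disorder within 1000 cells. All data are covariant under the symmetries.
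- **(A2)** $\|K(X)\|\le\varepsilon^{|X|}e^{h(X)}$, where $h(X)=\sum_{\Delta\in X}h_\Delta$. Moreover $\mathbb P(h_\Delta>0)\le\tau$, and
$$\mathbb P(h_\Delta>r)\le\exp[-(1+\ell^{-1/4})(\log r)^6]\qquad(r\ge\lambda).$$
- **(A3)** $\|y_\Delta\|_{32}\le\tau^4$, where $\|\cdot\|_{32}$ is the $L^{32}(\mathbb P)$ norm.

For each *block* $\square$ of side $L$, let $\bar g_\square\in SO(3)$ minimize $\sum_{x\in\square}\|g_x-\bar g_\square\|_{\rm HS}^2$. Draw the block spin $g'_\square$ with Haar density proportional to $e^{-|\pi_\square|^2/2}$, where $\pi_\square=\sqrt{\beta'}\log(g_\square'^{-1}\bar g_\square)$.

**Theorem 2.** If $\beta$ is large, the ensemble is admissible at $\beta$, and $\Lambda$ has side at least $L^2$, then the law of $g'$ is admissible at $\beta'$.

We first deduce Theorem 1. Sections 3.4–3.8 then prove Theorem 2.

### 3.2 The alloy is admissible at $\beta=n$

Let $(p,T)\in\mathcal M$, and view $m_x$ as a $3\times2$ matrix. Every such matrix of rank two is uniquely
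$$m_x=g_x\,m^\pm(1+\xi_x/\sqrt n),$$
with $\xi_x$ a symmetric $2\times2$ matrix and $1+\xi_x/\sqrt n>0$. The Jacobian depends only on $\xi_x/\sqrt n$. It is smooth, bounded, and nonzero at $0$.

Call a site *atypical* if its A fraction differs from $p$ by more than $\ell^6/\sqrt n$. This has probability at most $2e^{-2\ell^{12}}$. At such a site, let $g_x,\xi_x$ parametrize an independent dummy moment made with $\lfloor pn\rfloor$ A atoms. Using the dummy in $H$ is compensated by a factor between $e^{-Cn}$ and $e^{Cn}$ on each incident edge.

The mean of $k$ independent uniform spins has density
$$(k/2\pi)^{3/2}(\det\mathcal I'')^{1/2}e^{-k\mathcal I}(1+O(1/k)),$$
uniformly on compact subsets of the open ball [16]. By exponential tilting, the density is everywhere at most $Ck^3e^{-k\mathcal I_*}$, where $\mathcal I_*$ restricts the supremum in $\mathcal I$ to a large fixed ball. This replacement does not change $\mathcal F$ near its minimizers and creates no new ones. It makes $s$ Lipschitz in $p$.

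Let $B^2$ be the Hessian of $n\mathcal F/6$ in $\theta_e$, edge by edge. Composition fluctuations give a term linear in $\xi$ with coefficients $O(\ell^6)$, which defines $a$. By Lemma 1, the remaining factor $e^{w_e}$ on an edge satisfies
$$|w_e|\le n^{-1/3}\ \text{ if }|\psi_e|\le n^{1/20},\qquad w_e\le(\tfrac12-c)|\psi_e|^2\ \text{ otherwise}.$$
Hence $w_e\le\frac12(1-1/\lambda)(|\psi_e|-b)^2-b$ whenever $|\psi_e|>2b$.

Keep $e^{w_e+n^{-1/3}}$ whole on edges with $|\psi_e|>2b$. Elsewhere write it as one plus a nonnegative term. Do the same with the compensating factors, after multiplying them by $e^{Cn}$. Expand, group the kept and selected edges into polymers, and integrate out the true moments at atypical sites. This gives (2).

Take $h_\Delta=n^2$ if $\Delta^+$ contains an atypical site, and $h_\Delta=0$ otherwise. Apart from the compensating factors, each edge in a polymer has norm at most $3n^{-1/3}$ and meets at most two cells. Conditions (A1)–(A3) follow.

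### 3.3 Proof of Theorem 1

(a) For an admissible ensemble, (A2) gives
$$\rho\le\exp[-\|\psi\|^2/(4\lambda)+C\lambda^3|\Lambda|+h(\Lambda)].$$
Since $K\ge0$, we may bound $\int\rho$ below by keeping only $\mathcal X=\emptyset$ and fields within $1/\beta$ of $(g,\xi)=(1,0)$. This gives $\int\rho\ge e^{-C\ell|\Lambda|}$. Jensen's inequality and $\mathbb Eh_\Delta\le2\lambda$ then yield
$$\mathbb E\langle\|\theta\|^2\rangle\le\lambda^5|\Lambda|.\tag{3}$$

Iterate Theorem 2 from $\beta_0=n$ until the side is less than $L^2$. By (3) and the Poincaré inequality, the root mean square distance from a spin at scale $k$ to its block spin is at most $\beta_k^{-1/2+3\alpha}$. The same bound holds between the last field and its mean. These bounds sum to less than $n^{-1/3}$. Inequality (3) also controls $\xi$, and atypical sites have negligible density. This proves (a).

(b) Let $\mathcal F_*$ be $\mathcal F$ with $\mathcal I_*$ in place of $\mathcal I$. Apply Cramér's upper bound at each typical site. Bound the partition function below by Cramér's lower bound near a minimizer. This gives
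$$\Big\langle\exp\frac n6\sum_{\langle x,y\rangle}\big(\mathcal F_*(m_x,m_y)-\min\mathcal F\big)\Big\rangle\le e^{o(n)N^3+Cn\,\#\{\text{atypical sites}\}}.$$
By Jensen's inequality, all but a vanishing mean fraction of edges are near minimizers. Pair neighbouring sites and apply the last statement of Lemma 1. ∎

### 3.4 The Gaussian part

Distances are measured on the fine lattice, so *new cells* have side $LR'$. Let $P$ be $L^{1/2}$ times the block average.

In one dimension, interpolate block values linearly, and add a symmetric tent function in each block to restore its mean. Let $I$ be $L^{-1/2}$ times the tensor product of these maps, so that $PI=1$. The one-dimensional map preserves constants. Hence there are local covariant maps $E$, of tensor form, and $I_0$ with
$$E\nabla\phi'=\nabla I\phi',\qquad(I_0\nabla\phi')_x=(I\phi')_x-L^{-1/2}\phi'_{\square(x)}.$$
Parametrize the fine field by
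$$g_x=g'_{\square(x)}\exp\big[\beta^{-1/2}(\zeta+I_0\theta')_x\big].$$
Include $\xi$ among the components of $\zeta$, with $P$ ignoring it. Put $(D\zeta)_{xy}=(\nabla\zeta,\xi_x,\xi_y)$. The linearization of $\Psi=(\psi,\pi)$ is
$$\Psi_0=\mathcal D\zeta+\mathcal E\theta',\qquad\mathcal D=(BD,P),\quad\mathcal E=(BE,0).$$
Define
$$\mathcal T=\mathcal D^*\mathcal D,\quad U=\mathcal D\mathcal T^{-1/2},\quad\Pi=UU^*,\quad A=\mathcal E^*(1-\Pi)\mathcal E,\quad\Gamma=E-D\mathcal T^{-1}\mathcal D^*\mathcal E.$$
Thus $v=\Gamma\theta'$ is the fine gradient that minimizes $\|\Psi_0\|$. We extend $a$ by zero on the $\pi$ components.

**Lemma 2.**

1. $c\ell^{-2\kappa}\le A\le C\ell^{2\kappa}$, with absolute constants.
2. $\|\Gamma\|\le\ell^C$ and $\|\Gamma\theta'\|_\infty\le L^{-1/4+o(1)}\|\theta'\|$.
3. The kernels of $\mathcal T^{-1}$ and $\mathcal T^{\pm1/2}$ are bounded by $L^C\exp(-\ell^{-3\kappa}|x-y|/L)$.
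4. For $\bar a=\mathbb Ea$, we have $\mathcal E^*(1-\Pi)\bar a=0$ and $\|\Pi\bar a\|_\infty\le\ell^C\lambda$.

*Proof.* (1) Taking $\zeta=0$ gives the upper bound. For the lower bound, sum an edge field along $[x,x+Le_i]$, average over $x\in\square$, and multiply by $L^{1/2}$. This defines a bounded map $\mathcal A$ with $\mathcal AE=1$ and $\mathcal A\nabla=\nabla P$. Hence $\theta'=\mathcal A(\nabla\zeta+E\theta')-\nabla P\zeta$.

(2) The first bound follows from (1). The minimizer obeys $D^*B^2v=f$, where $f=-P^*P\zeta$ and $\|f\|\le\ell^CL^{-1}\|\theta'\|$. Let $\delta$ be the difference under translation by $Re_1$. It commutes with $B$ and $D$, so
$$\|B\delta v\|^2=\langle B^2\delta v,\delta E\theta'\rangle+\langle\delta f,\delta\zeta\rangle.$$
We have $\|\delta E\|\le C(R/L)^{1/2}$ and $\|\delta\zeta\|\le CR\|D\zeta\|$. Therefore $\|\delta v\|\le L^{-1/2+o(1)}\|\theta'\|$. Summing along a translation orbit gives $\|v\|_\infty^2\le\|v\|^2/L+2\|v\|\|\delta v\|$.

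(3) The block Poincaré inequality gives $\|\zeta\|\le CL\ell^\kappa\|\mathcal D\zeta\|$. Conjugation by an exponential weight of rate $\ell^{-3\kappa}/L$ therefore changes $\mathcal D\zeta$ by at most $\|\mathcal D\zeta\|/10$. For $z\ge0$, the conjugate of $\mathcal T+z$ then has real part at least $(\mathcal T+z)/2$. This is the Combes–Thomas argument. Conclude with the resolvent integral for $\mathcal T^{-1/2}$.

(4) The coarse edge field $\mathcal E^*(1-\Pi)\bar a$ is invariant under unit translations and half-turns, so it vanishes. Next minimize $\|BD\zeta-\bar a\|$ over $R$-periodic $\zeta$ with mean-zero rotation part. Then $P\zeta=0$ and $\mathcal D^*(\mathcal D\zeta-\bar a)=0$. So $\Pi\bar a=\mathcal D\zeta$ is $R$-periodic, with mean square at most $C\lambda^2$. ∎

From now on these operators are truncated at range $LR'/100$. For large $\kappa_1$ the error is below $\beta^{-20}$, on both square-summable and bounded fields. All variables below are at most $\beta^3$, so operator identities persist up to local errors $O(\beta^{-10})$.

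Call a new cell $\Delta$ *exceptional* if $\Pi$ or $\mathcal E^*(1-\Pi)$ maps $(a-\bar a)1_\Delta$ to a field with supremum above $\sqrt{\lambda\lambda'}$. Split the old cells into boundedly many classes of independent cells. Hoeffding's inequality then bounds the probability of being exceptional by $e^{-\ell^{10}}$.

Let $a^\circ$ be $a$ with $a-\bar a$ removed on exceptional cells, so that $\|\Pi a^\circ\|_\infty\le\lambda^2$. Change variables by
$$\zeta=\mathcal T^{-1/2}\eta+\mathcal T^{-1}\mathcal D^*(a^\circ-\mathcal E\theta').$$
The Jacobian is constant. On the support of the density $|\eta_x|\le\beta^2$, and we retain this restriction. Write $\mathsf E$ for the standard Gaussian average over $\eta$, and put $\mu=D\mathcal T^{-1}\mathcal D^*a^\circ$. The entries of $\mu$ are at most $\beta^{o(1)}$.

### 3.5 Local weights and the new Gaussian factor

**Lemma 3.** Let $F\ge0$ be a bounded rotation-invariant function of the fields in a box $Q$ of side at most $\lambda^4$. Suppose $F$ vanishes unless $|\theta_e|\le b^2$ on $Q$. If $|\theta'|\le b^2$ within half a new cell of $Q$, then
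$$\mathsf EF=(1+O(\beta^{-1/4}))\,\varphi_F(\mu+v)+O(e^{-b}\sup F).$$
Here $\varphi_F\ge0$ is a function of edge fields on $Q$, determined covariantly by $F$. Its derivatives of order at most four are bounded by $\beta^{o(1)}\sup F$. At arguments of size $\beta^{o(1)}$,
$$|\nabla\varphi_F|\le\beta^{o(1)}\varphi_F.\tag{4}$$

*Proof.* Fix $x_0\in Q$ and rotate so that $g'_{\square(x_0)}=1$. By invariance, $F$ is a function of $\omega=(\sqrt\beta\log g_{x_0}^{-1}g_x,\xi_x)_{x\in Q}$, supported on $|\omega|\le\beta^{o(1)}$.

The Gaussian vector $\zeta|_Q$ has mean at most $L^C$ and covariance between $\ell^{-C}$ and $L^C$. Outside probability $e^{-b}$ it is bounded by $\beta^{1/50}$. There the map from $\zeta|_Q$ to $\omega$ and the rotation part of $\zeta_{x_0}$ is within $O(\beta^{-1/3})$ of its linearization in $C^1$. Linearizing thus changes the density by a factor $1+O(\beta^{-1/4})$.

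After linearization, $\omega$ is Gaussian with a deterministic covariance at least $\ell^{-C}$. Its mean is obtained from $\mu+v$ by summing along paths from $x_0$. Let $\varphi_F$ be the average of $F$ under this law. Differentiating the Gaussian density gives the derivative bounds. Inequality (4) follows from $F\ge0$ and the bound on its support. Averaging over $x_0$ and a symmetric choice of paths makes $\varphi_F$ covariant. ∎

We apply the lemma to old activities after inserting two cutoffs: $|\psi_e|\le b$ on their edges, and $|\theta_e|\le b^2$ on a surrounding box.

Call an old cell *bad* if $y_\Delta>\tau$. For a small $X$ without bad cells, let $l_X(v)$ and $q_X(v)$ be the linear and quadratic Taylor terms of $\varphi_{K(X)}$ at $\mu$. Set them to zero for other $X$. The counterterm is
$$u(v)=\sum_X\big(l_X(v)+\mathbb Eq_X(v)\big)=\langle a_1,v\rangle+\tfrac12\langle v,\Theta v\rangle.$$
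Both $\|a_1\|_\infty$ and $\|\Theta\|$ are at most $\tau\beta^{o(1)}$, and $\Theta$ has range $\beta^{o(1)}$. Define
$$B'=(A-\Gamma^*\Theta\Gamma)^{1/2},\qquad V=(1-\Pi)\mathcal EB'^{-1},\qquad a'=V^*a^\circ+B'^{-1}\Gamma^*a_1.$$
By Lemma 2 and another Combes–Thomas estimate, $B'^{\pm1}$ decay over $\ell^{C\kappa}$ blocks. We truncate them too.

Since $\ell'\ge(1+\alpha)\ell$, a large $\kappa$ gives $\ell'^{-\kappa}\le B'\le\ell'^\kappa$. Lemma 2(4) gives $|a'|\le\ell^C\sqrt{\lambda\lambda'}\le\lambda'$. Moreover
$$\Psi_0=U\eta+V\psi'+\Pi a^\circ,\qquad\|(U,V)\|^2\le1+\sqrt\tau.\tag{5}$$

Completing the square, the joint density of $(\eta,g')$ is proportional to
$$e^{-\frac12\|\psi'\|^2+\langle a',\psi'\rangle}\,e^{-u(v)}\,e^{-\frac12\|\eta\|^2}\prod_{\Delta\text{ new}}e^{w_\Delta+\langle a-a^\circ,\psi\rangle_\Delta}\sum_{\mathcal X}\prod_{X\in\mathcal X}K(X),\tag{6}$$
$$w_\Delta=\tfrac12\|\Psi_0\|_\Delta^2-\tfrac12\|\Psi\|_\Delta^2+\langle a^\circ,\Psi-\Psi_0\rangle_\Delta+\sum_{x\in\Delta}\log j_x+O(\beta^{-5}).$$
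Here $j_x\le1$ is the Haar density in exponential coordinates, set to zero outside the chart or the range of $\xi$. The last term collects the truncation errors, which have finite range, so (6) is exact. Taylor expansion gives $|w_\Delta|\le\beta^{-1/6}$ whenever $\zeta$ and $\theta'$ are bounded by $\beta^{1/10}$ near $\Delta$.

### 3.6 Large fields

Call a new cell $\Delta$ *calm* if it is not rough, $|\eta_x|\le b$ on $\Delta$, and $\|U(\eta1_\Delta)\|_\infty\le b/100$. The conditions on $\eta$ are independent between cells and fail with probability at most $e^{-cb^2}$.

If $\Delta^+$ is calm, then $|w_\Delta|\le\beta^{-1/6}$. By (5) and Lemma 2(2), also $|\psi_e|\le b$ within half a cell of $\Delta$. In that region no old cell is rough, the old weights $W$ vanish, and the cutoffs of Section 3.5 equal one.

**Lemma 4.** Let $\mathcal N$ be a set of new cells. Let $1_{\mathcal N}$ indicate that these are exactly the non-calm cells in $\mathcal N^{+++}$. Then
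$$\mathsf E\Big[1_{\mathcal N}\exp\Big(\sum_{\Delta\in\mathcal N^+}w_\Delta+(1-\tfrac1\lambda)W_{\mathcal N^+}\Big)\Big]\le e^{-b|\mathcal N|}\,e^{(1-2/\lambda')W'_{\mathcal N}}.$$
The last factor can be omitted if no cell of $\mathcal N$ is rough.

*Proof.* The Poincaré inequality for the matrices $g_x$ on two adjacent blocks gives
$$|\theta'_{\square_1\square_2}|\le C(\|\theta\|_{\square_1\cup\square_2}+|\pi_{\square_1}|+|\pi_{\square_2}|).$$
It bounds $\zeta$ in the same way, with a factor $L^C$. Hence, with the left sides measured within half a cell of $\Delta$,
$$\|\psi'\|\le\ell^C(1+\|\Psi\|_{\Delta^+}),\qquad\|\eta\|\le L^C(1+\|\Psi\|_{\Delta^+}).\tag{7}$$

Let $\Omega_0$ be the set of cells of $\mathcal N^+$ with $\|\Psi\|_\Delta>\beta^{1/20}$. Put $\Omega=\Omega_0^+\cap\mathcal N^+$ and $\mathfrak E=\|\Psi\|^2_{\Omega_0}\ge\beta^{1/10}|\Omega_0|$. By (7), the linearization is valid outside $\Omega$. We count boundary edges of $\Omega$ as outside.

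Let $\psi^{\rm ex}$ be $\psi'$ minus its radial truncation at $2b'$. Put $z=(\eta,\psi^{\rm ex})$ on $\mathcal N^{++}$, and $\mathcal O=(U,V)$. On $\mathcal N^+$, the difference $\Psi_0-\mathcal Oz$ is at most $b/4$ on edges and $\beta^{o(1)}$ on blocks.

Let $S$ be the set of edges meeting $\mathcal N^+$, outside $\Omega$, with $|\psi_e|>b$. On $S$ we have $(|\psi_e|-b)^2\le|(\mathcal Oz)_e|^2-b^2/4$. On $\Omega$, the cross terms are at most $L^C\beta^{-1/20}\mathfrak E$ by (7). So the exponent in the lemma is at most
$$C|\mathcal N|+\tfrac12\|\mathcal Oz\|_\Omega^2+\tfrac12(1-\tfrac1\lambda)\|\mathcal Oz\|_S^2-\frac{b^2|S|}{10}-\frac{\mathfrak E}{3\lambda}.$$
By (5) and finite range, the two quadratic terms sum to at most
$$\tfrac12(1+\sqrt\tau)\big(\|z\|^2-\lambda^{-1}\|z\|^2_{(\Omega^+)^c}\big).$$
On $\Omega^+$, (7) gives $\|\psi^{\rm ex}\|^2\le\ell^C\mathfrak E$ and $\|\eta\|^2\le L^C\mathfrak E$.

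Suppose $k$ cells of $\mathcal N\setminus\Omega^+$ are not rough. In each of them, one of at most $L^5$ unit linear functionals of $\eta|_\Delta$ exceeds $b/1000$. Fix these functionals, $S$ and $\Omega_0$. Let $\eta_*$ be the projection of $\eta$ on the span of the functionals, the coordinates in $\Omega^+$, and the rows of $U$ on $S$. Its dimension is at most $k+9|S|+L^5|\Omega_0|$.

Applying the preceding inequalities to $\eta_*$ bounds the exponent by
$$C|\mathcal N|+\tfrac12(1-L^{-C})\|\eta_*\|^2+\tfrac12(1-\tfrac2{\lambda'})\|\psi^{\rm ex}\|^2-\frac{b^2|S|}{10}-\frac{\beta^{1/10}|\Omega_0|}{9\lambda}-\frac{cb^2k}\lambda.$$
Gaussian integration costs $L^C$ per dimension. The negative terms pay for this and for the sums over all choices. Finally,
$$\tfrac12\|\psi^{\rm ex}\|^2\le W'_{\mathcal N}-\tfrac14b'^2\,\#\{\text{rough cells in }\mathcal N\}.$$
Every cell of $\mathcal N$ thus gains at least $e^{-b}$. Without rough cells, $\psi^{\rm ex}=0$. ∎

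### 3.7 The new polymer gas

Call a new cell *very bad* if it is exceptional or if $h(\Delta)>\lambda^2$, where $h(\Delta)$ sums over its old cells. Call it *marked* if it is very bad or contains a bad old cell. Define
$$h'_\Delta=1_{\rm marked}\big(h(\Delta)+2\beta^21_{\rm exceptional}+\ell^2\big).$$
The *shadow* of an old set is the set of new cells that it meets.

An *isolated defect* $\mathfrak d$ is a nonempty set of bad cells, of diameter at most $10\lambda^3$ old cells, with no other bad cell and no very bad cell within 100 new cells. Its *own polymers* are the small polymers within $10\lambda^3$ old cells of it. Let $Y_{\mathfrak d}$ be the shadow of its $12\lambda^3$-neighbourhood, enlarged by one layer.

**Step 1: integration.** In (6), specify the set $\mathcal N$ of non-calm cells. After multiplying by field-independent constants, expand into the following nonnegative objects.

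| Object | Support | Bound |
|---|---|---|
| $\Delta\in\mathcal N$, with $e^{w+\beta^{-1/6}}$ kept whole on $\mathcal N^+$ | $\Delta^{+++}$ | $2e^{-b}$, by Lemma 4 |
| $e^{w_\Delta+\beta^{-1/6}}-1$, for $\Delta\notin\mathcal N^+$ | $\Delta^+$ | $3\beta^{-1/6}$ |
| $e^{\beta^2+\langle a-a^\circ,\psi\rangle_\Delta}-1$, for exceptional $\Delta$ | $\Delta^+$ | $e^{2\beta^2}$ |
| an old polymer $X$ | (shadow of $X$)$^+$ | $\Vert K(X)\Vert$ |

Give the own polymers of $\mathfrak d$ the support $Y_{\mathfrak d}$. Add $Y_{\mathfrak d}$ to any other support that touches it.

The connected components of the union of supports involve disjoint sets of $\eta$ variables. Outside them, only the product of calmness conditions remains. Integrate over $\eta$, and divide in each cell by the probability of its $\eta$ conditions. The result is a gas with activities $\tilde K(Y)\ge0$ that covers all rough new cells. With $1-2/\lambda'$ in the definition of the norm,
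$$\|\tilde K(Y)\|\le\tau^{c|Y|}e^{h'(Y)}.\tag{8}$$

To verify (8), factor out $e^{h(\Delta)}$ and $e^{2\beta^2}$ on the marked cells where they occur. Old polymers are then of three kinds.

- Small polymers meeting a given unmarked cell have total norm at most $L^4\tau$. Their supports have bounded size.
- Small polymers contained in marked cells have remaining total norm at most $CL^4\varepsilon\le1$ per marked cell. The term $\ell^2$ in $h'$ pays for their supports.
- A large polymer has a shadow of at most $8\lceil2|X|/L\rceil$ cells, as one sees by cutting a walk around a spanning tree into pieces. Its remaining $h$ is thus at most $|X|$, and its remaining norm is at most $(e\varepsilon)^{|X|}$.

Consequently the objects not paid for by $h'$, weighted by $\tau^{-2c|\text{support}|}$, have total bound at most one per cell. Summing over families gives (8).

**Step 2: isolated defects.** Let $F\ge1$ be the partition function of the own polymers of $\mathfrak d$. When $Y_{\mathfrak d}$ is calm, $F\le e^{9\lambda^2}$. For $g'$ not rough on $Y_{\mathfrak d}$, put
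$$f(g')=\mathsf E[F\mid Y_{\mathfrak d}\text{ calm}],\qquad f_*=\inf f\ge1.$$
Apply Lemma 3 to $F-1$. By (4) and Lemma 2(2),
$$f-1=\varphi_{F-1}(\mu)\big(1+O(L^{-1/5})\big)+O(e^{-b/2}).$$
The main error is relative, so it stays harmless when $F$ is large. Let $y_*>\tau$ be the largest $y_\Delta$ near the defect. Since $\min(1,\varphi_{F-1})\le\beta^{o(1)}y_*$,
$$0\le f/f_*-1\le L^{-1/5+o(1)}y_*.\tag{9}$$

Combine the terms in which $Y_{\mathfrak d}$ is empty with those in which it carries only own polymers, and divide the whole density by $f_*$. The combined terms become the empty configuration plus a polymer $Y_{\mathfrak d}$ of activity (9).

Every other term containing $Y_{\mathfrak d}$ is divided by $f_*$, so (8) survives. If such a term has only calm cells, then summing over its own polymers now costs at most $f/f_*\le2$, by positivity.

**Step 3: extraction.** Call a new polymer *light* if it contains no marked or rough cell. Fix the other polymers, with union $\mathcal H$, and sum over the light ones.

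We use the Kotecký–Preiss theorem [17] in the following form. Suppose that the polymers touching any given cell, weighted by $e^{(1+d)|Y|}$, have total activity at most one. Then the cluster expansion converges, and the clusters touching a cell, weighted by $e^{d\sum|Y|}$, have absolute sum at most one.

By (8), the light sum is therefore $\exp\sum_Z\Phi_Z$, over polymers $Z$ not touching $\mathcal H$. Here $\Phi_Z$ collects the clusters with union $Z$, and $|\Phi_Z|\le\tau^{c|Z|}$.

Call $Z$ *short* if it fits in a cube of $4^3$ cells. Write $u=\sum_{Z\text{ short}}u_Z$, assigning each $X$ to (shadow of $X$)$^+$. Let $1_Z$ indicate that $Z$ does not touch $\mathcal H$. Define
$$c_Z=\inf(\Phi_Z-u_Z),\qquad r_Z=(\Phi_Z-u_Z-c_Z)1_Z\qquad\text{for short }Z,$$
$$c_Z=-\sup|\Phi_Z|,\qquad r_Z=\Phi_Z1_Z-c_Z\qquad\text{for other }Z.$$
The infimum is over fields that are not rough on $Z$. Then $0\le r_Z\le\tau^{c|Z|}$. Up to the constant $e^{\sum c_Z}$, the light sum times $e^{-u}$ equals
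$$\prod_Z\big[1+(e^{r_Z}-1)\big]\prod_{\text{short }Z\text{ touching }\mathcal H}e^{-u_Z-c_Z}.\tag{10}$$

Expand the first product, enlarge $\mathcal H$ by four layers, and group into connected components $X$. This defines $K'(X)\ge0$ and puts the law of $g'$ in the form (2).

On a component $X$, the second product in (10) is at most $\exp[\tau^c(|X|+W'_X)]$. The margin between $1-2/\lambda'$ and $1-1/\lambda'$ absorbs the $W'$ term. Enlargement multiplies sizes by at most $9^3$. So (8) gives, for small $\alpha$,
$$\|K'(X)\|\le\tau^{c|X|}e^{h'(X)}\le\varepsilon'^{|X|}e^{h'(X)}.$$
Each operation is covariant and rotation invariant. Together they use only the disorder within 200 new cells. Thus (A1) holds at $\beta'$.

### 3.8 Disorder estimates

**Condition (A2).** Let $r\ge\lambda'$. If $h(\Delta)>r/2$, then either one old cell has $h>r/(2\log^7r)$, or more than $\log^7r$ old cells have $h>0$. Finite-range dependence gives
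$$\mathbb P(h(\Delta)>r/2)\le L^4e^{-(1+\ell^{-1/4})(1-\ell^{-1/3})\log^6r}+(L^4\tau)^{c\log^7r}.$$
Exceptional cells affect the event $\{h'>r\}$ only for $r\le5\beta^2$, and have probability at most $e^{-\ell^{10}}$. Since $\log^6r\ge\ell^3$ and $\ell'\ge(1+\alpha)\ell$, the required tail bound follows.

In particular, a cell is very bad with probability at most $e^{-\ell^2}$. By (A3), an old cell is bad with probability at most $\tau^{96}$. Hence $\mathbb P(h'_\Delta>0)\le\tau'$.

**Condition (A3).** Fix a new cell $\Delta_0$, and let $\mathcal U$ be its $2\lambda'^3$-neighbourhood. It contains at most $L^4$ old cells. Sums over $\Delta$ below run over these old cells.

Variables $y_\Delta$ more than $3\lambda^3$ old cells apart are independent. So the event that $\mathcal U$ contains a very bad cell, or two bad cells that far apart, contributes at most $\tau^5$ to $\|y'_{\Delta_0}\|_{32}$. Exclude this event. At most one defect is then relevant, and it is isolated.

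By (10), $y'_{\Delta_0}$ is at most a constant times
$$\sum_{Y\text{ not light}}\|\tilde K(Y)\|+\sum_Z\sup r_Z,\tag{11}$$
with sums over polymers within $\lambda'^3$ cells of $\Delta_0$. Terms containing a non-calm cell or a large old polymer are smaller than every power of $1/\beta$. Put
$$\sigma=\beta^{-1/7}+\sum_{\Delta\text{ not bad}}y_\Delta,\qquad\text{so that}\quad\sigma\le L^5\tau,\quad\|\sigma\|_{32}\le L^5\tau^4.$$
Let $s_\Delta$ be the norm of the map $\theta'\mapsto v$, with $v$ restricted to the $3\lambda^3$-neighbourhood of $\Delta$. Only $\beta^{o(1)}$ coordinates of $\theta'$ matter in $\mathcal U$. Lemma 2(2) therefore gives
$$\sum s_\Delta^2\le\beta^{o(1)},\qquad\max s_\Delta\le L^{-1/4+o(1)}.\tag{12}$$

*Terms not touching the defect.* By the tree-graph bound, clusters containing at least two objects total $O(\sigma^2)$. For short $Z$, the quantity $r_Z$ is at most the oscillation of $\Phi_Z-u_Z$. The constant Taylor terms thus drop out, and the linear ones cancel. By Lemma 3, what remains is at most
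$$C(\beta^{-1/7}+\sigma^2)+\beta^{o(1)}\sum y_\Delta s_\Delta^3+2\sum_Z\sup\Big|\sum_{X\text{ assigned to }Z}(q_X-\mathbb Eq_X)\Big|.\tag{13}$$
The first two terms have $L^{32}$ norm at most $\tau^4L^{-1/4+o(1)}$.

In the last term the $q_X$ are correlated over long distances through $\mu$. Consider one of the $\beta^{o(1)}$ coefficients of $\sum q_X$, viewed as a quadratic form in $\theta'$. We may replace $a^\circ$ by $a$, since they differ nearby only with negligible probability.

The coefficient then has the form $G=\sum_\Delta G_\Delta(\mu)$, with $\mu=\mathsf Ma$ and $\|\mathsf M\|\le\ell^C$. Each $G_\Delta$ depends on the disorder and on $\mu$ within distance $\beta^{o(1)}$ of $\Delta$. By Lemma 3, it and its first two derivatives are bounded by $\beta^{o(1)}y_\Delta s_\Delta^2$.

Resample the disorder in old cell $i$, and mark the results by $(i)$. This changes $a$ by a local vector $\delta_i$ of norm $\beta^{o(1)}$. Taylor's formula gives
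$$|G-G^{(i)}|\le|\langle\nabla_\mu G,\mathsf M\delta_i\rangle|+\beta^{o(1)}\Big[\sum_{\Delta\text{ near }i}(y_\Delta+y^{(i)}_\Delta)s_\Delta^2+\sum_\Delta y_\Delta s_\Delta^2\|\mathsf M\delta_i\|^2_{\text{near }\Delta}\Big].$$
The squares of the first term sum over $i$ to at most $\beta^{o(1)}\|\nabla_\mu G\|^2$. The matrix $\|\mathsf M\delta_i\|^2_{\text{near }\Delta}$ has row and column sums $\beta^{o(1)}$, so Schur's test applies to the last term.

For a function of independent variables, the moment Efron–Stein inequality [18] states that
$$\|G-\mathbb EG\|_{32}\le C\Big\|\sum_i(G-G^{(i)})^2\Big\|_{16}^{1/2}.$$
By (12), the right side is at most $\beta^{o(1)}\tau^4(\sum s_\Delta^4)^{1/2}\le\tau^4L^{-1/4+o(1)}$. This bounds (13).

*Terms touching the defect.* Let $\sigma_1$ be $\beta^{-1/7}$ plus the sum of $y_\Delta$ over cells more than $3\lambda^3$ from $\mathfrak d$. There are three contributions to (11).

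- The combined polymer contributes (9).
- The other polymers containing $Y_{\mathfrak d}$ total $O(\sigma_1)$, by Step 2.
- A set $Z$ touching $Y_{\mathfrak d}$ has $\Phi_Z=0$. The counterterms of these sets total at most $\beta^{o(1)}(L^{-1/4}y_*+\sigma_1+\tau^4)$.

Independence gives
$$\|(\sigma_1+\tau^4)1_{\rm defect}\|_{32}\le\beta^{-1/7}+2L^8\tau^7.$$
Also $\|\max_\Delta y_\Delta\|_{32}\le L^{1/8}\tau^4$. Collecting all terms,
$$\|y'_{\Delta_0}\|_{32}\le\tau^4L^{-1/5+1/8+o(1)}\le\tau^4L^{-1/25}=\tau'^4.$$
This proves (A3) at $\beta'$ and completes the proof of Theorem 2. ∎

## 4 Discussion and conclusion

At every point of $\mathcal M$, the frustrated alloy has both FM and AFM long-range order once the number of atoms per site is large. This number stays fixed as the volume grows. Both order parameters are controlled directly, and they are perpendicular up to an error that vanishes as $n\to\infty$. Part (b) of Theorem 1 shows that $\mathcal M$ is the exact limiting mixed region. At $p=1/2$ it contains every temperature $0<T<\sqrt2J$.

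The theorem does not cover $n=1$, the case simulated in [2, 4, 6]. The threshold $n_0$ is not uniform near the boundary of $\mathcal M$, so the tetracritical point belongs to the limiting phase diagram. Critical exponents at fixed $n$ remain open, as does the fine structure near $p=1/2$, on which [2] and [4] disagree.
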